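\documentclass[11pt]{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\smallQED}{\hfill{\tiny($\Box$)}}

\begin{document}

\title{A Short Proof of the Lower Bound for Maximum Weight Bisections of
Triangle-Free Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bisection splits the vertices of a graph into two parts of sizes as equal
as possible. Gerke, Gutin, Yeo and Zhou proved that every edge-weighted
triangle-free subcubic graph other than $K_{1,3}$ has a bisection carrying
at least $613/855$ of the total weight. Wu and Zeng recently raised the
constant to the optimal value $11/15$. We give a short proof of these
results, with the constant $11/15$. The only theorem we quote is Edmonds'
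description of the matching polytope.
\end{abstract}

\section{Introduction}

A {\em weighted graph} $G=(V,E,w)$ has a real weight $w(e)\ge 0$ on each
edge $e$, and $w(G)$ denotes the sum of these weights. A partition of $V$
into two parts {\em cuts} the edges with one end in each part, and its
{\em weight} is the total weight of these edges. It is a {\em bisection} if
neither part exceeds the other by more than one vertex. A graph is
{\em cubic} if all degrees equal 3 and {\em subcubic} if none exceeds 3.
The graph $K_{1,3}$ is the {\em claw}.

Bondy and Locke \cite{BL} showed that in a triangle-free subcubic graph some
partition cuts at least $4/5$ of the edges. For weighted graphs of this
kind, Gutin and Yeo \cite{GY} obtained the proportion $8/11$, which Hausmann
\cite{Hau} improved to $15/19$. None of these bounds holds for bisections,
since a bisection of the claw cuts only two of its three edges. Gerke,
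Gutin, Yeo and Zhou proved that $2/3$ can be beaten once the claw is
excluded.

\begin{theorem}\label{thm:GGYZ}\cite{GGYZ,GGYZ2}
If $G$ is a weighted triangle-free subcubic graph and $G\not\cong K_{1,3}$,
then some bisection of $G$ has weight at least $\frac{613}{855}w(G)$.
\end{theorem}

They noted that the Petersen graph rules out any constant above $11/15$,
conjectured that $11/15$ is the right value, and confirmed this for
bridgeless cubic graphs in \cite{GGYZ2}. Wu and Zeng settled the conjecture.

\begin{theorem}\label{thm:WZ}\cite{WZ}
Theorem \ref{thm:GGYZ} holds with $\frac{11}{15}$ in place of
$\frac{613}{855}$.
\end{theorem}

The proof in \cite{GGYZ} rests on tables of random subgraphs for the cycles
and paths left by a perfect matching. The proof in \cite{WZ} avoids such
tables. It treats in turn bridgeless graphs of even and of odd order, graphs
with one leaf, connected graphs and disconnected graphs, using weighted
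induction and convex separation. We give a short direct proof of the
following statement, which implies both theorems by linearity of
expectation.

\begin{theorem}\label{thm:main}
Every triangle-free subcubic graph other than the claw has a random
bisection that cuts each edge with probability at least $\frac{11}{15}$.
\end{theorem}

In Section \ref{sec:cubic}, we describe the basic construction: cut a random
perfect matching, and then align neighbouring matching edges in pairs. The
alignment step comes from \cite[Lemma 5.11]{GY} and \cite[Lemma 4.3]{GGYZ}.
In Section \ref{sec:subcubic}, we prove Theorem \ref{thm:main}. Two things
keep the proof short. First, we add as many edges as possible to a smallest
counterexample before considering its connectivity. What results is a
bridgeless cubic graph with at most one small defect, and odd order and
disconnected graphs need no theory of their own. Second, our alignment step
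may also ask for two vertices to be in the {\em same} part. This unbalances
the partition with probability exactly $1/5$, which is what a claw needs,
as $\frac15+\frac45\cdot\frac23=\frac{11}{15}$. A single rule then handles
every defect that contains a leaf.

The closest earlier work is \cite{WZ}, and we share several ingredients with
it. Theorem \ref{thm:main} is stated there as an equivalent form of Theorem
\ref{thm:WZ}. The fractional matchings in our Lemma \ref{lem:links} are
those of \cite[Lemma 3.4(i),(iv)]{WZ}, our Lemma \ref{lem:edge}(i) is
essentially \cite[Lemma 4.2]{WZ}, and our rule for colouring a claw is a
variant of the one in \cite[Lemma 6.1]{WZ}. Lemmas \ref{lem:edge}(ii) and
\ref{lem:vertex} take over the roles of \cite[Lemma 4.3 and Theorem 2.3]{WZ}.
The ideas of adding auxiliary edges and of controlling how often a given
vertex lies in the larger part go back to \cite{GGYZ}, as does the
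seven-vertex configuration in Case 1 of the main proof. We prove everything
we use from these papers.

Multigraphs may have parallel edges, which count towards degrees, but no
loops. A {\em colouring} assigns one of two colours to each vertex. Two
vertices {\em agree} if they have the same colour, and an edge is {\em cut}
if its ends disagree. A random colouring is
\begin{itemize}
\item {\em good} if it cuts each edge with probability at least $11/15$;
\item {\em balanced} if its two colour classes always have equal size;
\item {\em tilted} if the sizes of the classes differ by two with
probability $1/5$ and are equal otherwise.
\end{itemize}

\section{Theorem \ref{thm:main} for bridgeless cubic graphs}\label{sec:cubic}

We use Edmonds' matching polytope theorem in the following form.

\begin{theorem}\label{thm:edmonds}\cite{Edm}
Let $Q$ be a multigraph and let $x\colon E(Q)\to\mathbb R_{\ge0}$. Suppose
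that $x$ sums to at most $1$ over the edges at each vertex, and to at most
$(|S|-1)/2$ over the edges inside each vertex set $S$ of odd size. Then $Q$
has a random matching that contains each edge $e$ with probability $x(e)$.
\end{theorem}

The first consequence is well known.

\begin{lemma}\label{lem:third}
Every bridgeless cubic multigraph has a random perfect matching that
contains each edge with probability $1/3$.
\end{lemma}
\begin{proof}
The number of edges leaving an odd set $S$ is odd and is not 1. Hence $S$
spans at most $(3|S|-3)/2$ edges, and Theorem \ref{thm:edmonds} applies with
$x\equiv1/3$. Each vertex is covered with probability 1.
\end{proof}

Suppose that a set of vertices is partitioned into {\em cells} of size one
or two, and consider only colourings in which the two vertices of a cell
disagree. Two cells can then be coloured in exactly two ways, up to swapping
the colours on both. A {\em link} between them is a demand for one of these
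two ways. Thus we can specify a link by asking a vertex of the first cell
and a vertex of the second to agree, or to disagree.

\begin{lemma}\label{lem:links}
Suppose that any two cells are joined by at most one link and that each cell
has at most four links. Then there is a random colouring in which the two
vertices of a cell always disagree, each link is satisfied with probability
$3/5$, and vertices in distinct unlinked cells agree with probability $1/2$.

Moreover, if the two cells of a link $h$ have at most three links each, then
we may {\em strengthen} this one link, so that it is satisfied with
probability $4/5$ while the other probabilities stay the same.
\end{lemma}
\begin{proof}
Let $Q$ be the simple graph formed by the cells and links. Put $x(h)=3/5$ if
$h$ is to be strengthened, and $x(e)=1/5$ for every other link $e$. The sum
of $x$ at each cell is at most 1. Let $S$ be a set of $s\ge3$ cells, with
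$s$ odd, and let $m$ be the number of links inside $S$.

If the strengthened link is not inside $S$, then Theorem \ref{thm:edmonds}
requires $m\le5(s-1)/2$. This holds since $m\le3$ for $s=3$ and $m\le2s$ for
$s\ge5$. If it is inside $S$, we need $m+2\le5(s-1)/2$. For $s=3$ we have
$m\le3$. For $s=5$ we have $m\le8$, as at most five links meet the ends of
$h$ and at most three join the other cells. For $s\ge7$ the degree bounds
give $m\le2s-1$. So the inequality holds in each case.

Take the random matching of $Q$ given by Theorem \ref{thm:edmonds}. Each of
its links makes a group of two cells, which we colour so as to satisfy that
link. Each remaining cell is a group on its own and is coloured arbitrarily.
Now swap the colours on each group independently with probability $1/2$.
Vertices in different groups agree with probability $1/2$, so a link $e$ is
satisfied with probability $x(e)+(1-x(e))/2$, as required.
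\end{proof}

In particular, the colouring of Lemma \ref{lem:links} has the following
property.
\begin{itemize}
\item[$(*)$] Vertices in different cells agree with probability between
$2/5$ and $3/5$, unless their cells are joined by the strengthened link.
\end{itemize}

Let $M$ be a matching in a triangle-free subcubic multigraph $R$. The
{\em standard cells} of $(R,M)$ are the pairs matched by $M$ and the
uncovered vertices. No vertex is adjacent to both vertices of a cell, so all
edges between two given cells can be cut at once. Whenever there is such an
edge, we join the two cells by the {\em standard link} that demands this. A
cell has at most four standard links, and at most three if it contains a
vertex of degree at most two.

\begin{corollary}\label{cor:cubic}
Every triangle-free bridgeless cubic multigraph has a balanced good
colouring.
\end{corollary}
\begin{proof}
Choose $M$ by Lemma \ref{lem:third} and apply Lemma \ref{lem:links} to the
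standard cells and links. All cells have size two, so the colouring is
balanced. Each edge is cut with probability at least
\begin{equation}\label{eq:basic}
\frac13\cdot1+\frac23\cdot\frac35=\frac{11}{15}.\qedhere
\end{equation}
\end{proof}

\section{Triangle-free subcubic graphs}\label{sec:subcubic}

\subsection{Bridgeless cubic graphs with a special edge or vertex}

In this subsection, we modify the proof of Corollary \ref{cor:cubic} at one
edge and then at one vertex.

\begin{lemma}\label{lem:edge}
Let $f=yz$ be an edge of a bridgeless cubic multigraph $H$ such that $R=H-f$
is triangle-free. Then the following hold.
\begin{description}
\item[(i)] $R$ has a balanced good colouring.
\item[(ii)] $R$ has a tilted good colouring in which $y$ and $z$ lie in the
larger class whenever the classes are unequal. If $y$ and $z$ are not
adjacent in $R$, then they agree with probability at least $7/15$.
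\end{description}
\end{lemma}
\begin{proof}
For (i), let $F$ be the set of edges of $R$ that join $y$ or $z$ to a common
neighbour of $y$ and $z$. For (ii), let $F$ be the set of edges of $R$ that
join $y$ to $z$. Choose a perfect matching $M$ of $H$ by Lemma
\ref{lem:third}, and apply Lemma \ref{lem:links} as follows.
\begin{itemize}
\item If $f\notin M$, use the standard cells and links of $(R,M)$. If $y$
and $z$ lie in different cells and these are joined by an edge of $R$
incident with $y$ or $z$, strengthen their link. This is allowed because $y$
and $z$ have degree two in $R$.
\item If $f\in M$, then for (i) use the standard cells and links of
$(H-F,M)$, noting that $H-F$ is triangle-free. For (ii) use those of
$(R-F,M-f)$, and add a link asking the cells $\{y\}$ and $\{z\}$ to agree.
\end{itemize}

An edge of $R$ outside $F$ is cut whenever it lies in $M$, and with
probability at least $3/5$ otherwise, so (\ref{eq:basic}) applies to it. Now
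let $e\in F$. The events $e\in M$ and $f\in M$ are disjoint and have
probability $1/3$ each. In the first, $e$ is cut. In the second, $e$ is cut
with probability at least $2/5$ by $(*)$. In the remaining event, $e$ lies
inside a cell or joins the cells of $y$ and $z$. For (ii) this is clear. For
(i), $e$ and $f$ form a triangle with a third edge $g$, and exactly one of
$e,f,g$ lies in $M$, since these are disjoint events of probability $1/3$;
so here $g\in M$. Because of the strengthened link, $e$ is therefore cut
with overall probability at least
\[
\frac13\left(1+\frac25+\frac45\right)=\frac{11}{15}.
\]
Thus both colourings are good.

In (i) all cells have size two, so the colouring is balanced. In (ii) the
classes are unequal exactly when $f\in M$ and $y,z$ agree. This has
probability $\frac13\cdot\frac35=\frac15$, and the class of $y$ and $z$ is
then larger by two. Finally, suppose that $y$ and $z$ are not adjacent in
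$R$ and that $f\notin M$. A strengthened link then comes from an edge
joining one of $y,z$ to the partner of the other, so it asks $y$ and $z$ to
agree. Together with $(*)$, this shows that they agree with overall
probability at least $\frac15+\frac23\cdot\frac25=\frac7{15}$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Every non-empty simple triangle-free bridgeless cubic graph $H$ has a tilted
good colouring.
\end{lemma}
\begin{proof}
Fix a vertex $v$, choose $M$ by Lemma \ref{lem:third}, and condition on $M$.
Let $u$ be the partner of $v$ in $M$, and let $p,q$ be the other neighbours
of $v$. Take the standard cells and links of $(H-v,M-uv)$. The vertices
$u,p,q$ are pairwise non-adjacent, so they lie in different cells. Add links
asking $u$ to agree with $p$ and with $q$. If $\{u\}$ was already linked to
one of these two cells, then $u$ is adjacent to the partner of $p$ or $q$,
and the old link is the same as the new one. As $u,p,q$ have degree two in
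$H-v$, no cell has more than four links. Colour $H-v$ by Lemma
\ref{lem:links}.

Let $\beta$ be the probability that $p$ and $q$ disagree. By $(*)$ we have
$2/5\le\beta\le3/5$. Each of $p,q$ disagrees with $u$ with probability
$2/5$. Hence only $p$ does so with probability $\beta/2$, only $q$ with
probability $\beta/2$, and both with probability $2/5-\beta/2$.

We colour $v$ last. If $p$ and $q$ agree, give $v$ the other colour. If they
disagree, give $v$ the colour of $u$ with probability
$\lambda=\frac12-\frac1{5\beta}\in[0,1]$, and the other colour otherwise.
Then $v$ agrees with $u$ with probability
$(\frac25-\frac\beta2)+\lambda\beta=\frac15$. All other vertices lie in
cells of size two, so the colouring is tilted. Each of $vp$ and $vq$ is cut
with probability
\[
(1-\beta)+\lambda\frac\beta2+(1-\lambda)\frac\beta2
=1-\frac\beta2\ge\frac7{10}.
\]
Averaging over $M$, each edge at $v$ is cut with probability at least
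$\frac13\cdot\frac45+\frac23\cdot\frac7{10}=\frac{11}{15}$, and
(\ref{eq:basic}) applies to all other edges.
\end{proof}

\subsection{Extending to all graphs other than the claw}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To a graph of odd order we may add an isolated vertex, which never produces
a claw. So it suffices to prove that every triangle-free subcubic multigraph
of even order, other than the claw, has a balanced good colouring. Let
$G=(V,E)$ be a counterexample with as few vertices as possible and, subject
to this, as many edges as possible. We have $|V|\ge6$, since otherwise the
underlying simple graph of $G$ is a spanning subgraph of $K_2$ or $C_4$, and
some bisection cuts every edge.

Call a vertex {\em low} if its degree is at most two and a {\em leaf} if its
degree is one. Let $L$ be the set of low vertices. The number
$D=\sum_{x\in L}(3-d(x))=3|V|-2|E|$ is even.

\begin{claim}\label{cl:common}
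Any two low vertices have a common neighbour.
\end{claim}

{\bf Proof of Claim \ref{cl:common}.} Otherwise we could join them by a new
edge, possibly parallel to an old one, without creating a triangle. The
result would be a counterexample with more edges. \smallQED

\medskip

In particular, $G$ has no isolated vertex, as such a vertex would be the
only low one and $D$ would be 3.

\begin{claim}\label{cl:bridge}
If exactly one edge leaves a set $S\subseteq V\setminus L$, then at most one
vertex outside $S$ is not a leaf.
\end{claim}

{\bf Proof of Claim \ref{cl:bridge}.} Suppose not. Let $T=V\setminus S$, and
let $uv$ be the edge leaving $S$, with $u\in S$. Summing degrees over $S$
shows that $|S|$ is odd and at least 3. So $|T|$ is odd, and it is at least
3 by assumption. Thus $G[S\cup\{v\}]$ and $G[T\cup\{u\}]$ have even order
less than $|V|$. Neither is a claw, as each has two vertices that are not
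leaves. Hence each has a balanced good colouring. Couple these two
colourings so that, with probability at least $11/15$, both of them cut
$uv$.

Colour $S$ by the first colouring and $T$ by the second, swapping the
colours on $T$ if necessary so that $S$ and $T$ have different majority
colours. Each majority is by one vertex, so the result is balanced. If both
colourings cut $uv$, then $u$ has the majority colour of $S$ and $v$ has
that of $T$, so $uv$ is cut in $G$. All other edges keep their
probabilities. Thus $G$ has a balanced good colouring, a contradiction.
\smallQED

\medskip

{\bf Case 1:} {\em $G$ has no leaf.}

\medskip

All low vertices have degree two, so $|L|=D$ is even. Suppose that
$|L|\ge4$. The neighbourhoods of the low vertices have size at most two,
intersect pairwise, and have no common element since $G$ is subcubic. So
they are the 2-subsets of a 3-set $W$. By Claim \ref{cl:common} and
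triangle-freeness $L$ is independent, so the vertices of $W$ have degree
three. Now $2|L|\le9$ gives $|L|=4$, and exactly one edge leaves $L\cup W$.
This contradicts Claim \ref{cl:bridge} with $S=V\setminus(L\cup W)$.

Thus $L=\emptyset$ or $L=\{y,z\}$. Let $H=G$ or $H=G+yz$, respectively, so
that $H$ is cubic. The new edge lies in a triangle by Claim \ref{cl:common}.
So if $H$ had a bridge, one of its two sides would be a set
$S\subseteq V\setminus L$ left by exactly one edge of $G$. As $G$ has no
leaf, this contradicts Claim \ref{cl:bridge}. Hence $H$ is bridgeless, and
Corollary \ref{cor:cubic} or Lemma \ref{lem:edge}(i) gives a balanced good
colouring of $G$, a contradiction.

\medskip

{\bf Case 2:} {\em $G$ has a leaf $a$.}

\medskip

Let $c$ be the neighbour of $a$. By Claim \ref{cl:common}, every low vertex
is adjacent to $c$, and in particular $d(c)=3$. If $L=\{a\}$, let
$K=\{a,c\}$; two edges leave this set. Otherwise $D\in\{4,6\}$, which forces
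$c$ to have three distinct neighbours, and we let $K$ consist of $c$ and its
neighbours. Then $K$ induces a claw, and $6-D\in\{0,2\}$ edges leave it. In
both cases $L\subseteq K$. We first find a tilted good colouring of the
non-empty multigraph $R=G-K$.

Suppose that no edge leaves $K$. Then $R$ is cubic, and it is bridgeless by
Claim \ref{cl:bridge}. It is also simple. Indeed, otherwise we could delete
one of two parallel edges and join its ends to two different leaves in $K$,
obtaining a counterexample with more edges. So we colour $R$ by Lemma
\ref{lem:vertex}.

Suppose instead that two edges $by$ and $dz$ leave $K$, where $b,d\in K$ and
possibly $b=d$. Let $H=R+yz$, allowing a loop for the moment. If $H$ had a
bridge, let $S$ be a side of it that does not contain $y$. Exactly one edge
of $G$ leaves $S$, namely $dz$ if the bridge is the new edge, and the bridge
itself otherwise. Since $c,y\notin S$ have degree three, this contradicts
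Claim \ref{cl:bridge}. So $H$ is bridgeless. In particular $y\ne z$, as
otherwise the third edge at $y$ would be a bridge. So we colour $R$ by Lemma
\ref{lem:edge}(ii).

We now extend the colouring of $R$ to a balanced colouring of $G$.

\begin{itemize}
\item {\em The classes of $R$ are unequal.} If $|K|=2$, give both its
vertices the colour of the smaller class. If $|K|=4$, give that colour to
the three neighbours of $c$ and the other colour to $c$. This restores the
balance. If edges leave $K$, they are cut, since $y$ and $z$ lie in the
larger class. So every edge meeting $K$ is cut, except for $ac$ when
$|K|=2$.

\item {\em The classes of $R$ are equal.} Split $K$ into two equal classes
uniformly at random. If edges leave $K$, pick one of the two uniformly at
random, and swap the colours on $K$ if necessary so that it is cut.
\end{itemize}

Condition on the second event, which has probability $4/5$. An edge inside
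$K$ is cut with probability 1 if $|K|=2$ and $2/3$ if $|K|=4$. The leaving
edge that was not picked is cut exactly when the pairs $b,d$ and $y,z$ both
agree or both disagree. We claim that this has probability at least $1/3$.
If $b\ne d$, then $b$ and $d$ agree with probability $1/3$, independently of
the colouring of $R$, and the claim follows. If $b=d$, then $y$ and $z$ are
not adjacent in $R$, so by Lemma \ref{lem:edge}(ii) they agree with
conditional probability at least $(\frac7{15}-\frac15)/\frac45=\frac13$.
Hence each edge leaving $K$ is cut with conditional probability at least
$\frac12+\frac12\cdot\frac13=\frac23$.

Altogether, $ac$ is cut with probability $4/5$ when $|K|=2$, and every other
edge meeting $K$ is cut with probability at least
\[
\frac15\cdot1+\frac45\cdot\frac23=\frac{11}{15}.
\]
The edges of $R$ keep their probabilities. So $G$ has a balanced good
colouring, and this contradiction proves the theorem.
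\end{proof}

\end{document}
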